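# Non-perturbative Classification of Perturbations for Membranes with Bending Rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contact operators $f(\nabla r)\,\delta^2(r)$ are marginal for a two-dimensional membrane with bending rigidity and two transverse components. They have been classified at one loop in a model continued analytically from $D<2$. We classify the attractive ones non-perturbatively, directly at $D=d=2$ and with a positive bending energy. For measurable $f$ with values in $[0,1]$, an arbitrarily weak coupling $\lambda$ binds the membrane if and only if the mean of $f$ over the ball of radius $R$ is not $O(1/\log R)$. If this mean tends to $m>0$, the free energy is $\exp\left(-\exp\frac{1+o(1)}{2\pi m\lambda}\right)$.

## 1 Introduction

David, Duplantier and Guitter [2] established the renormalizability of a $D$-dimensional manifold $r(x)\in\mathbb R^d$ interacting with a point. For a membrane governed by bending rigidity, the slope $\nabla r$ is dimensionless at $D=2$. At $D=d=2$, every interaction

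$$\int d^2x\; f(\nabla r(x))\,\delta^2(r(x)) \tag{1}$$

is therefore marginal by power counting.

Wiese [1] classified these operators at one loop. His eigen-operators are the characteristic functions $f=\chi_M$ of measurable sets $M\subset\mathbb R^{2\times2}$, and their flow does not depend on $M$. The calculation requires a factor $1/(2-D)$ in the free Hamiltonian and a continuation from $D<2$, where that Hamiltonian is negative. Its physical interpretation was left open.

Bundschuh and Lässig [3] later observed that nearby contacts of a stiff manifold fix its orientation. They treated polymers, and membranes at a wall, at one loop. The rigorous results known to us concern $d=1$ and $f=1$. There is a pinning transition for $D=1$ [4], any attraction binds for $D\ge2$ [5], and the weak-pinning behaviour has been quantified for $D\ge4$ [6]. In the marginal case $D=d=2$ we know of no result on binding, even for $f=1$.

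Here we decide the relevance of (1), with attractive sign, for every Borel function $f:\mathbb R^{2\times2}\to[0,1]$. Let $F(\lambda)$ be the binding free energy and $m_f(R)$ the mean of $f$ over $|p|\le R$. We prove

$$F(\lambda)>0\ \text{ for all }\lambda>0\quad\Longleftrightarrow\quad\limsup_{R\to\infty}\,m_f(R)\log R=\infty . \tag{2}$$

If $m_f(R)\to m>0$, we also prove

$$\lim_{\lambda\downarrow0}\ \lambda\log\log\frac1{F(\lambda)}=\frac1{2\pi m}. \tag{3}$$

Both follow from a two-sided bound that is uniform in $f$.

Several tools are standard: the expansion over contact sets [6, 7], the estimation of Gaussian determinants by successive conditional variances [8], and trees built from nested nets [9]. The criterion is analogous to life-span estimates for semilinear heat equations [10].

Section 2 describes the free model. Section 3 discusses the one-loop flow and states the theorem. Sections 4 and 5 prove it, and Section 6 derives the classification.

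## 2 Description of the free model

Let $\Lambda=\{-N,\dots,N\}^2$, and let $r:\mathbb Z^2\to\mathbb R^2$ vanish outside $\Lambda$. With forward differences $\nabla_\mu$ and the lattice Laplacian $\Delta$, set

$$\mathcal H_0(r)=\tfrac12\|\Delta r\|^2=\tfrac12\sum_{\mu,\nu}\|\nabla_\mu\nabla_\nu r\|^2 . \tag{4}$$

The slope $\nabla r(x)$ is a $2\times2$ matrix, with Euclidean norm $|\cdot|$. The partition function is

$$Z=\Big\langle\prod_{x\in\Lambda}\big[1+\lambda f(\nabla r(x))\,\delta^2(r(x))\big]\Big\rangle_0=\sum_{A\subset\Lambda}\lambda^{|A|}w(A). \tag{5}$$

For $f=1$ this is the usual $\delta$-pinning model. We write $F(\lambda)$ for either the lower or the upper limit of $|\Lambda|^{-1}\log Z$. All results hold for both. Clearly $F$ is nonnegative and nondecreasing.

Let $\phi$ be one component of $r$. For a linear functional $V$ and a set of sites $U$,

$$\operatorname{Var}\big(V(\phi)\mid\phi|_U\big)=\sup\big\{V(h)^2/\|\Delta h\|^2:\ h=0\text{ on }U\cup\Lambda^c\big\}. \tag{6}$$

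If $n$ linearly independent functionals $V$ of $\phi$ have covariance matrix $\Sigma$, the density of $V(r)\in\mathbb R^{2n}$ at $v$ is

$$(2\pi)^{-n}(\det\Sigma)^{-1}\exp\big(-\min\{\mathcal H_0(r):V(r)=v\}\big). \tag{7}$$

Both formulas remain valid when a mass term is added to the quadratic form. Throughout, $C$ and $c$ denote positive absolute constants.

**Lemma 1.** Let $R_1\ge1$, $\log(R_2/R_1)\ge5$, $x\in\mathbb Z^2$ and $v\in\mathbb R^2$. There is a lattice function $h$ that equals $v\cdot(y-x)$ for $|y-x|\le R_1$, vanishes for $|y-x|\ge R_2$, and satisfies

$$|h|\le|v|R_2,\qquad \|\Delta h\|^2\le\frac{4\pi|v|^2}{\log(R_2/R_1)-4}.$$

*Proof.* Take $x=0$ and $H(\xi)=(v\cdot\xi)\,\chi(\log|\xi|)$. Let $\chi$ decrease from 1 to 0 on $[\log2R_1,\log(R_2/2)]$, an interval of length $u$. Choose $-\chi'$ to be a trapezoid with ramps of length 1. Then

$$\int(\Delta H)^2=\pi|v|^2\int(\chi''^2+4\chi'^2)\le\frac{4\pi|v|^2}{u-2}.$$

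Let $h(y)$ be the mean of $H$ over the unit square centred at $y$. Each $\nabla_\mu\nabla_\nu h$ is an average of $\partial_\mu\partial_\nu H$ against a probability density whose integer translates sum to one. Jensen's inequality and (4) give $\|\Delta h\|^2\le\int(\Delta H)^2$. ∎

We also need slopes at larger scales. Let $\tilde r(\xi)=\sum_y r(y)\varrho(\xi-y)$, where $\varrho$ is the threefold convolution of the indicator of the centred unit square. This smoothing preserves affine maps. The same use of Jensen's inequality gives $\int|\Delta\tilde r|^2\le\|\Delta r\|^2$.

Fix a smooth radial probability density supported in $1\le|\xi|\le2$. Let $S(x,l)$ be the average of $\nabla\tilde r$ against this density, dilated by $2^l$ and centred at $x$. Define

$$\omega(x,l)=2^{-l}\min_{\alpha\text{ affine}}\ \max_{|y-x|\le2^{l+12}}|r(y)-\alpha(y)| .$$

A *slope at* $(x,l)$ is a linear functional of $r$ on this ball that is exact on affine maps and bounded by $C2^{-l}\max|r|$. Two slopes at $(x,l)$ differ by at most $C\omega(x,l)$. Examples are $S(y,l')$ with $l'\ge0$, $|l'-l|\le10$ and $|y-x|\le10\cdot2^l$.

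**Lemma 2.** For $l'<l$,

$$|S(x,l)-S(x,l')|^2\le\frac{(l+1-l')\log2}{4\pi}\int_{2^{l'}<|\xi-x|<2^{l+1}}|\Delta\tilde r|^2 . \tag{8}$$

Let $\mathcal V$ be a finite set of pairs $(x,l)$. Suppose that, for each $l$, the points $x$ lie in the union of two $2^l$-separated sets. Then

$$\sum_{v\in\mathcal V}\omega(v)^{3/2}\le C\big(\mathcal H_0(r)+|\mathcal V|\big). \tag{9}$$

*Proof.* The means of $\nabla\tilde\phi$ over two circles about the origin differ by $(2\pi)^{-1}\int\xi|\xi|^{-2}\Delta\tilde\phi\,d\xi$, taken over the annulus between them. Pair this with a unit vector, apply Cauchy–Schwarz, and average over the radii. This gives (8).

For (9), let $Q(\xi)$ be the sum of $|\nabla_\mu\nabla_\nu r(y)|$ over $\mu,\nu$ and $|y-\xi|\le5$. Then $\int Q^2\le C\mathcal H_0$. Both $\nabla^2\tilde r$ and the error $r-\tilde r$ at nearby sites are bounded by $CQ$. The scaled Sobolev embedding $W^{2,3/2}\subset C^0$ gives

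$$\omega(x,l)^{3/2}\le C2^{-l/2}\int_{B(x,2^{l+13})}Q^{3/2}.$$

Put $\sigma=\sum_{\mathcal V}2^{-l/2}\mathbf 1_{B(x,2^{l+13})}$. The balls at each level have bounded overlap, so $\sigma$ is at most $C$ times its largest term. Hence $\int\sigma^4\le C|\mathcal V|$. Now use $Q^{3/2}\sigma\le Q^2+\sigma^4$. ∎

## 3 Renormalization and operator product expansion

The following heuristic calculation explains the theorem. It is not used in the proof.

Over a range $t$ of logarithmic length scales, the slope diffuses with kernel

$$g_t(p)=4t^{-2}e^{-2\pi|p|^2/t}.$$

In a background of slope $p$, a second contact at displacement $z$ contributes $\delta^2(pz)$. Each pair is counted once by letting $z$ range over a half-plane, and

$$\int_0^\pi d\vartheta\;\delta^2\big(p\,(\cos\vartheta,\sin\vartheta)^{\mathsf T}\big)=\delta(\det p).$$

The one-loop flow of the attractive coupling is therefore

$$\partial_tW=\frac1{8\pi}\Delta_pW+\delta(\det p)\,W^2,\qquad W(0,p)=\lambda f(p). \tag{10}$$

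In the continuation used in [1], each $p$ flows separately. Neither the diffusion nor the restriction to $\det p=0$ appears there.

Put $\bar f(t)=\int g_tf$. Since $\int g_u\,\delta(\det p)=2\pi/u$, leading logarithms give

$$W^{-1}\approx(\lambda\bar f(t))^{-1}-2\pi\log(t/|p|^2)\qquad(1\le|p|^2\ll t).$$

Strong coupling should thus be reached at

$$T_f(\lambda)=\inf\{t\ge e:\ 2\pi\lambda\,\bar f(t)\log t\ge1\}\in[e,\infty]. \tag{11}$$

Note that $\log T_f(\lambda)\ge1/(2\pi\lambda)$. The full model obeys this prediction.

**Theorem.** For every $\eta\in(0,1]$ there is $\lambda_0>0$ with the following property. For every Borel $f:\mathbb R^{2\times2}\to[0,1]$ and every $0<\lambda<\lambda_0$,

$$e^{-3T_-}\le F(\lambda)\le e^{-T_+/\log T_+},\qquad T_\pm=T_f\big((1+\eta)^{\pm1}\lambda\big). \tag{12}$$

Either bound is read as zero when the corresponding $T_\pm$ is infinite.

## 4 Perturbations: the lower bound

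Let $T=T_-<\infty$. Then $2\pi\lambda\bar f(T)\log T\ge1+\eta$, and $T$ is large when $\lambda$ is small. Fix $\epsilon$ small in terms of $\eta$, and put $L=\lceil e^{(1+\epsilon)T}\rceil$.

Add the mass term $\frac12L^{-4}\|r\|^2$ to $\mathcal H_0$. By (6), variances in $\Lambda$ are bounded by those on $\mathbb Z^2$. The Fourier representation there gives, for $1\le|z|\le L$,

$$\operatorname{Var}\phi(x)\le CL^2,\qquad\operatorname{Var}\big(\phi(x+z)-\phi(x)\big)\le\frac{|z|^2}{4\pi}\Big(\log\frac L{|z|}+C\Big). \tag{13}$$

Integrating the first bound with respect to the mass parameter yields $\langle e^{-\|r\|^2/2L^4}\rangle_0\ge e^{-C|\Lambda|/L^2}$. Hence $Z\ge e^{-C|\Lambda|/L^2}Z'$, where $Z'$ is (5) for the massive field.

**Clusters.** Tile $\Lambda$ by boxes of side $L$, discarding incomplete boxes. Leave each box empty, or place in it a cluster of $n=\lfloor\epsilon\log T\rfloor$ points as follows.

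1. Choose $x_1$ in the central square of side $L/2$.
2. Choose integers $m_2<\dots<m_n$ in $[\epsilon\log T,(1-\epsilon)\log T-1]$, with gaps at least 2.
3. For $k\ge2$, choose an index $\iota(k)<k$ and put $x_k=x_{\iota(k)}+z_k$. Here $z_k$ is lexicographically positive and $e^{m_k}\le\log(L/|z_k|)<e^{m_k+1}$.

The lengths $|z_k|$ decrease by very large factors. By induction, $\{x_{\iota(k)},x_k\}$ is the unique closest pair among $x_1,\dots,x_k$, and $x_k$ is its lexicographically larger member. Different choices therefore give different sets.

Let $A$ be the union of the clusters. Its points have mutual distances greater than $3R$, where $R=e^{(1+\epsilon/2)T}$.

**Weights.** Hadamard's inequality, applied to the variables $\phi(x_1)$ and $\phi(x_k)-\phi(x_{\iota(k)})$, bounds the density of $r|_A$ at zero from below. Each cluster contributes at least

$$cL^{-2}\prod_{k=2}^n\frac{2}{|z_k|^2\,(\log(L/|z_k|)+C)} .$$

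For fixed $m_k$, the sum of the $k$-th factor over $z_k$ is at least $2\pi(1-\epsilon)$ when $T$ is large.

Let $\Sigma$ be the covariance of $(\nabla\phi(x))_{x\in A}$ given $\phi|_A$. Apply Lemma 1 at every point of $A$, with $R_1=1$ and $R_2=R$. The resulting functions are orthogonal, and each has mass term at most $C|v|^2(R/L)^4$. Thus (6) gives $\Sigma\ge\frac T{4\pi}\mathbf 1$.

By (13), the diagonal entries of $\Sigma$ are at most $(\log L+C)/4\pi$. Using Hadamard's inequality again, the conditional density of the slopes is at least $\prod_{x\in A}(1-3\epsilon)g_T(p_x)$. Each point therefore contributes a further factor of at least $(1-3\epsilon)\bar f(T)$.

There are $(n-1)!$ maps $\iota$, and at least $((1-4\epsilon)\log T)^{n-1}/(n-1)!$ sequences $(m_k)$. The sum factorizes over boxes, and each box has weight at least

$$c\lambda\bar f(T)\big[(1-C\epsilon)\,2\pi\lambda\bar f(T)\log T\big]^{n-1}\ge\frac{c}{\log T}\,(1+\eta/2)^{n-1}.$$

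This tends to infinity with $T$, so it outweighs the cost of the mass term. Hence $F\ge L^{-2}\ge e^{-3T}$. ∎

## 5 Perturbations: the upper bound

We assign a tree to every contact set and bound its weight by a diagram of a discrete version of (10). We then bound the sum of all diagrams.

Put $T=T_+$, $a=1/(1+\eta)$ and $b=(1-a)/(1+a)$. Choose parameters in this order: $\epsilon=cb^2$ with $c$ small, then $K$ large, then an integer $n_0\ge\max(30,K^2)$ large, and finally $\lambda$ small. Constants $C_*$ may depend on $\eta$.

Define

$$\Phi(s)=\min\{2\pi(1-\epsilon)s^2,\,Ks\},$$

$$k_u(p)=\frac{4(1+3\epsilon)}{u^2}\,e^{-\Phi(|p|/\sqrt u)},\qquad \theta_u(p)=\frac1{u^2(1+|p|^2/u)^{10}}.$$

The function $\Phi$ is increasing and $2K$-Lipschitz. For large $K$,

$$k_u\le(1+C\epsilon)\,g_{u/(1-\epsilon)}+\epsilon\,\theta_u\le C\theta_u . \tag{14}$$

Let $L=2^J$, and let $\Lambda'$ consist of the sites at distance greater than $L$ from $\Lambda^c$. For $A\subset\Lambda$, let $A''$ be the union of the nearest-neighbour components of $A$ that meet $\Lambda\setminus\Lambda'$.

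Since $f\le1$ and $\Delta^2\le64$, integrating over $r|_{A''}$ first gives $w(A)\le C^{|A''|}w(A\setminus A'')$. There are at most $C^n$ connected sets of size $n$ through a site. For small $\lambda$, the sum over $A''$ therefore costs at most $2^{|\Lambda\setminus\Lambda'|}$, which does not affect $F$. From now on $A\subset\Lambda'$.

### 5.1 The tree of a contact set

Put $A_0=A$. For $j<J$, scan $A_j$ in lexicographic order. Keep a point in $A_{j+1}$ if its distance from all points already kept is at least $2^{j+1}$. Then $A_j$ is $2^j$-separated, and every point of $A$ is at distance less than $2^{j+1}$ from $A_j$.

The *level* $j(x)$ is the largest $j\le J$ with $x\in A_j$. Points of level $J$ are *roots*. The *parent* of a point $y$ of level $i<J$ is a point of highest level among the points of $A_{i+1}$ within distance $10\cdot2^i$ of $y$. Ties are broken lexicographically. Separation implies:

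(P) If $j(y)\le j(x)-5$ and $|y-x|\le10\cdot2^{j(y)}$, then $x$ is the parent of $y$.

Call $(x,i)$ a *vertex* if $x$ has children of level $i$. It has at most 441 such children.

The *line* of $x$ starts at the vertex $(\text{parent of }x,\ j(x))$. It passes through the vertices $(x,i)$ in decreasing order and ends at level zero. These vertices cut it into edges $(x;j,i)$ running from level $j$ to level $i$. The last edge is called *final*. An edge is *long* if $j-i>n_0$, and *short* otherwise. Short final edges are discarded.

Put $t_j=1+j\log2$. A long edge has length $u=t_j$ if it is final, and $u=t_j-t_i$ otherwise.

The line of a root starts at a vertex $(o,J)$, where $o$ is a nearest point of $L\mathbb Z^2$. We include all such grid vertices in $[-N-8L,N+8L]^2$, and join horizontal neighbours by *links*.

Let $H_i$ be the set of lexicographically positive $z\in\mathbb Z^2$ with $2^i\le|z|<2^{i+1}$.

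**Lemma 3.** Let $(x;j,i)$ be a long edge.

1. No point of $A$ has distance in $[2^{i+3},2^{j-7})$ from $x$. If the edge is final, none has distance in $(0,2^{j-7})$.
2. No point of $A_{i+1}\setminus\{x\}$ has distance less than $2^{j-7}$ from $x$. Every child of $x$ of level $i$ lies in $x+H_i$.
3. The annuli $\{2^{i+9}<|\xi-x|<2^{j-9}\}$ of different long edges are disjoint.

*Proof.* (1) Suppose $y\in A$ and $2^m\le|y-x|<2^{m+1}$, with $0\le m\le j-8$. Put $m'=\max(m-2,0)$. Choose $y'\in A_{m'}$ with $|y'-y|<2^{m'+1}$, taking $y'=y$ if $m'=0$.

Then $0<|y'-x|\le10\cdot2^{m'}$ and $|y'-x|<2^{m+2}$. Separation gives $m'\le j(y')\le m+1$. By (P), $y'$ is a child of $x$ with level in $[m-2,j-7]$. This is impossible if the edge is final or if $m\ge i+3$.

(2) By (1), such a point would have level $i+1$ or $i+2$. By (P) it would be a child of $x$, which is impossible. A child of level $i$ was excluded from $A_{i+1}$ by a lexicographically smaller point of $A_{i+1}$ at distance less than $2^{i+1}$. That point must therefore be $x$.

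(3) The claim is clear for edges on the same line. Otherwise consider $(x;j,i)$ and $(x';j',i')$, and put $s=|x-x'|$. By (1), either $s<2^{i+3}$ or $s\ge2^{j-7}$, and likewise with primes.

The two small alternatives cannot both hold, since $s\ge2^{\min(j,j')}$. If both large alternatives hold, the outer discs are disjoint. In the remaining case, one annulus lies in the inner disc of the other. ∎

### 5.2 The weight of a tree

For each long non-final edge $(x;j,i)$, call the lexicographically first child $x+z$ of level $i$ *principal*. Introduce the auxiliary site $x^*=x+64z^\perp$, where $z^\perp$ is $z$ rotated by a right angle. Lemma 3(1) gives

$$|x^*-y|\ge\max\{2^{i+5},\,|y-x|/2\}\qquad(y\in A). \tag{15}$$

Assign a slope $p_v$ to each vertex and to the lower end of each long final edge:

- At the lower end of a long non-final edge, $p_v$ is the slope of the affine map that agrees with $r$ at $x$, $x+z$ and $x^*$.
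- At the lower end $(x,0)$ of a long final edge, $p_v=\nabla r(x)$.
- At every other vertex $v$, $p_v=S(v)$. This is zero at the left end of each grid row.

Each $p_v$ is a slope at $v$ in the sense of Section 2. Given $r(x)=0$, the constraint at a principal child is $\delta^2(p_vz)$.

Let $V$ consist of the values of $r$ at the non-principal points of $A$, including the roots, and the slopes at the lower ends of long edges. We estimate both factors in its density (7).

**The determinant.** Reveal $V$ by decreasing level. At each level, reveal the slopes of the non-final edges first and then the remaining values. Reveal the slopes of final edges at the very end.

A non-principal point of level $i$ is at distance at least $2^i$ from all sites revealed earlier, by separation and (15). A bump function of that radius in (6) gives conditional variance at least $c4^i$.

For a long edge $(x;j,i)$, the only previously revealed site within distance $2^{j-9}$ of $x$ is $x$ itself. This follows from Lemma 3(1,2) and (15). Apply Lemma 1 with $R_1=2^{i+7}$ and $R_2=2^{j-9}$. The conditional covariance of the slope of $\phi$ is then at least $\frac{u-C}{4\pi}\mathbf 1$. Hence the prefactor in (7) is at most

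$$\prod_{x\text{ non-principal}}C4^{-j(x)}\prod_{e\text{ long}}\frac4{(u_e-C)^2}. \tag{16}$$

**The exponent.** Write $e^\pm$ for the two ends of $e$. Let $n_{\rm l}$ count the long edges, and let $n_{\rm s}$ count the short edges and links. Put

$$\mathcal E=\sum_{e\text{ long}}\Phi\Big(\frac{|p_{e^+}-p_{e^-}|}{\sqrt{u_e}}\Big)+\sum_{e\text{ short or link}}|p_{e^+}-p_{e^-}| .$$

We claim that every $r$ satisfies

$$\mathcal E\le\mathcal H_0(r)+\epsilon n_{\rm l}+C_*n_{\rm s}. \tag{17}$$

For a long edge, compare the end slopes with $S(x,j-10)$ and $S(x,i+9)$. By (8) and the Lipschitz bound on $\Phi$, its term in $\mathcal E$ is at most

$$\frac{1-\epsilon}2\int_{\text{annulus of }e}|\Delta\tilde r|^2+CKn_0^{-1/2}\big(\omega(e^+)+\omega(e^-)\big).$$

For a short edge, telescope through the intermediate $S(x,l)$. Its term is at most $C\omega(e^+)+C\sum_{l=i}^j\omega(x,l)$. A link contributes at most $C\omega(e^+)$.

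The annuli are disjoint and the degrees are bounded. Therefore

$$\mathcal E\le(1-\epsilon)\mathcal H_0+\sum_{v\in\mathcal V}c_v\,\omega(v),\qquad|\mathcal V|\le2n_{\rm l}+(n_0+2)n_{\rm s}.$$

Here $c_v\le C$ always, and $c_v\le CKn_0^{-1/2}$ unless $v$ belongs to a short edge or a link. Use $c_v\omega\le\gamma\omega^{3/2}+c_v^3\gamma^{-2}$ and (9), with $\gamma$ a small absolute multiple of $\epsilon$. For large $n_0$ this proves (17).

Apply (17) to the minimizer in (7). The slopes at the lower ends of short edges and links are not part of $V$. However, $\mathcal E$ is $C$-Lipschitz in each of them. The value of $e^{-\mathcal E}$ is therefore at most $C^{n_{\rm s}}$ times its integral over these slopes.

Bound $f$ by 1 on the discarded final edges. Together with (16), this gives

$$\begin{aligned}w(A)\le\ &C_*^{n_{\rm s}}\prod_{x\text{ non-principal}}C4^{-j(x)}\int\! dp\prod_{e\text{ long}}k_{u_e}(p_{e^+}-p_{e^-})\prod_{e\text{ short or link}}e^{-|p_{e^+}-p_{e^-}|}\\&\times\prod_{e\text{ long, non-final}}\delta^2(p_{e^-}z_e)\prod_{e\text{ long, final}}f(p_{e^-}).\end{aligned} \tag{18}$$

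### 5.3 The recursion

Sum (18) over all trees, dropping the requirement that they arise from a set $A$. A non-principal child of level $i$ has at most $C4^i$ positions, which cancels its factor $4^{-i}$. Summing over a principal child produces the measure

$$\nu_i(dq)=\sum_{z\in H_i}\delta^2(qz)\,dq .$$

Let $W_j(p)$ be the resulting weight of a line that starts at level $j$ with slope $p$, together with all its descendants. Decomposing at its first vertex gives

$$W_j=\lambda f_j+\sum_{0\le i<j-n_0}k_{t_j-t_i}*(\Pi_iW_i^2\nu_i)+C_*\sum_{\max(0,j-n_0)\le i<j}e^{-|\cdot|}*(\Pi_iW_i^2). \tag{19}$$

Here $f_j=k_{t_j}*f$ for $j>n_0$, and $f_j=1$ otherwise. The factor $\Pi_i=\sum_{k=0}^{441}(CW_i)^k$ accounts for additional children.

Bound the line of each root by $\|W_J\|_\infty$. The links then integrate to at most $C_*^{|\Lambda|/L^2}$. Each root carries a further factor $CL^{-2}$, so summing over the set of roots yields

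$$F\le C_*\,(1+\|W_J\|_\infty)\,4^{-J}. \tag{20}$$

### 5.4 Solution of the recursion

**Lemma 4.** For $u\ge1$,

$$\int\frac{\nu_i(dq)}{u^2(1+|p-q|^2/u)^5}\le\frac Cu\Big(\frac{\sqrt u}{\sqrt u+|p|}+2^{-i}\Big). \tag{21}$$

If the integrand is divided by $1+|q|$, the right side may be divided by $\sqrt u+|p|$.

*Proof.* Put $\hat z=z/|z|$. The measure $\delta^2(qz)\,dq$ is $|z|^{-2}$ times area on the plane $q\hat z=0$. This plane has distance $|p\hat z|$ from $p$, so it contributes at most $C|z|^{-2}u^{-1}(1+|p\hat z|^2/u)^{-2}$.

For the second assertion, use

$$\frac{\sqrt u+|p|}{1+|q|}\le1+\frac{2\sqrt u}{|q|}\,(1+|p-q|^2/u)^{1/2}$$

and the local integrability of $1/|q|$ on a plane. The same bound per plane results.

Finally, $|p\hat z|\ge|p|\,|v\cdot\hat z|/\sqrt2$ for some unit vector $v$. At most $C(\alpha4^i+2^i)$ points of $H_i$ satisfy $|v\cdot\hat z|\le\alpha$. Summing over dyadic $\alpha$ proves the lemma. ∎

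Put $\ell(t)=\max\{\log t,\ a/(2\pi\lambda)\}$. This is uniformly large for small $\lambda$. The definition of $T$ and the bound $\bar f\le1$ give

$$\lambda\bar f(s)\le\frac a{2\pi\ell(s)}\qquad(1\le s\le T). \tag{22}$$

Set $\delta=(\epsilon/K)^2$, $B=C_0/b$ and $\beta=B\lambda$, where $C_0$ is a large absolute constant.

**Proposition.** For small $\lambda$ and every $j$ with $t_j\le T/\log T$:

- (a) $W_j\le\beta$.
- (b) $W_j(p)\le B\,\ell(t_j)^{-1}(1+|p|^2/t_j)^4$.
- (c) $W_j(p)\le\big[2\pi\big(b\,\ell(t_j)+\log(1+|p|^2)\big)\big]^{-1}$ if $|p|^2\le\delta t_j$.

*Proof.* Assume the claims for all $i<j$. In particular $\Pi_i\le1+\epsilon$. Write $t=t_j$, $\ell=\ell(t)$ and

$$G(p)=(1+|p|^2/t)^4,\qquad\Gamma(q)=(1+|q|)^{-1}(1+|q|^2/t)^{-3}.$$

We repeatedly use $1+|p|^2/t\le2(1+|q|^2/t)(1+|p-q|^2/u)$ for $u\le t$. One consequence is

$$\theta_u(p-q)\le Ct^{-3/2}G(p)\,\Gamma(q)\qquad(t/2\le u\le t). \tag{23}$$

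*Step 1: an integral of $f$.* We have

$$\lambda\int\Gamma f\le Ct^{3/2}/\ell . \tag{24}$$

Indeed, (22) gives $\lambda\int_{|q|^2\le s}f\le Cs^2/\ell(s)$ for $1\le s\le T$. The shell $|q|^2\approx2^kt$ therefore contributes at most $C(1+|k|)2^{-3|k|/2}t^{3/2}/\ell$. If $T<\infty$, the region $|q|^2>T/2$ contributes at most $Ct^{3/2}(t/T)^{3/2}$. This suffices because $t\le T/\log T$ and $\ell\le\log T$.

*Step 2: an integral of $W$.* We claim

$$I:=\sum_{i<j}\int\Gamma W_i\,d\nu_i\le C_*t^{3/2}/\ell . \tag{25}$$

Define

$$Y_i=\lambda\,\theta_{t_i}*f+\lambda2^{-i}+\beta\sum_{i'<i}\theta_{1+t_i-t_{i'}}*(W_{i'}\nu_{i'}).$$

By (a) and (14), the first two terms of (19) for $W_i$ are at most $C_*Y_i$. Also $e^{-|\cdot|}*Y_{i'}\le C_*Y_i$ for $i-n_0\le i'<i$. The last term of (19) carries a factor $\beta$, so induction on $i$ gives $W_i\le C_*Y_i$ for small $\beta$.

With $u=1+t_i-t_{i'}\le t$, the second part of Lemma 4 gives

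$$\sum_{i=i'}^{j-1}\theta_u*(\Gamma\nu_i)(p)\le\frac{C}{(1+|p|^2/t)^3}\sum_i\Big[\frac1{\sqrt u\,(\sqrt u+|p|)^2}+\frac{2^{-i}}{u(\sqrt u+|p|)}\Big]\le C\,\Gamma(p).$$

Moreover $\int\Gamma\,d\nu_i\le C\sqrt t$. Consequently

$$I\le C_*\Big(\lambda\int\Gamma f+\lambda\sqrt t+\beta I\Big).$$

The quantity $I$ is finite by (a), and $\lambda\ell\le t$. Absorbing the last term and using (24) proves (25).

*Step 3: the linear term.* For $j>n_0$, (23) and (24) give $\lambda f_j\le CG/\ell$. If $|p|^2\le\delta t$, the Lipschitz bound gives $k_t(p-q)\le e^{2\epsilon}k_t(q)$. Then (14) and (22)–(24) imply

$$\lambda f_j(p)\le\frac{a+C\epsilon}{2\pi\ell}. \tag{26}$$

For $j\le n_0$ we have $\lambda f_j=a/(2\pi\ell)$, so both bounds still hold.

*Step 4: negligible terms.* Let $q$ be the convolution variable in (19), and put $u=t-t_i$. Each of the following parts is at most $C_*\beta G(p)/\ell$.

- The long edges with $t_i\le t/2$. This follows from (a), (23) and (25).
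- The short edges. This follows from (a) and (b), since $t_i\ge t/C_*$.
- The long edges with $t_i>t/2$, restricted to $|q|^2>\delta t_i$.

For the third part, (a) and (b) give $W_i(q)^2\le C_*\beta\ell^{-1}G(p)(1+|p-q|^2/u)^4$. It remains to show

$$\sum_i\int_{|q|^2>\delta t/2}\frac{\nu_i(dq)}{u^2(1+|p-q|^2/u)^6}\le C_* .$$

If $|p|^2\ge\delta t/8$, this follows by summing (21) over $u\le t$. Otherwise $|p-q|^2\ge\delta t/8$. The spare power then supplies a factor $8u/(\delta t)$, and (21) again gives a bounded sum.

*Step 5: the main term.* What remains are the long edges with $t_i>t/2$ and $|q|^2\le\delta t_i$. Define

$$\psi(s)=\frac1{2\pi(b\ell+\log s)},\qquad\text{so that}\qquad-\psi'(s)=\frac{2\pi\psi(s)^2}{s},\quad\psi(e^\ell)=\frac{1+a}{4\pi\ell}.$$

By (c) and $\ell(t_i)\ge\ell-1$, we have $W_i(q)\le2\psi(1)$ on this region. Where $|q|^2\ge ue^{-\epsilon b\ell}$, we have the better bound $W_i(q)\le(1+C\epsilon)\psi(u)$.

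By (14), the integral of $k_u$ over any two-dimensional affine plane is at most $(1+C\epsilon)\,2/u$. On a plane $q\hat z=0$, the exceptional disc $|q|^2<ue^{-\epsilon b\ell}$ contributes at most

$$Cu^{-1}e^{-\epsilon b\ell}\psi(1)^2\le\epsilon u^{-1}\psi(u)^2 .$$

Here we used that $\ell$ is large and $\log u\le\ell$.

The level $i$ is large, since $t_i>t/2>\frac12n_0\log2$. Hence $\sum_{z\in H_i}|z|^{-2}\le(1+\epsilon)\pi\log2$. The term with index $i$ is thus at most

$$(1+C\epsilon)\,(\log2)\,\frac{2\pi\psi(u)^2}{u}.$$

Put $s=1+|p|^2$. The values of $u$ are spaced by $\log2$ and do not exceed $e^\ell$. The terms with $u>s$ therefore sum to at most $(1+C\epsilon)(\psi(s)-\psi(e^\ell))_++C\psi(1)^2$. By (21), those with $u\le s$ sum to at most $C\psi(1)^2$. For large $\ell$, the main term is at most

$$\Big(\psi(1+|p|^2)-\frac{1+a}{4\pi\ell}\Big)_++\frac{C\epsilon}{b\ell}. \tag{27}$$

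*Step 6: closing the induction.* Steps 3–5 give $W_j\le(C/b+C_*\beta)\,G/\ell$. This proves (b) for large $C_0$ and small $\lambda$.

If $|p|^2\le\delta t$, then $G\le16$ and $1+|p|^2\le e^\ell$. Combining (26), (27) and Step 4,

$$W_j(p)\le\psi(1+|p|^2)-\frac1\ell\Big(\frac{1-a}{4\pi}-\frac{C\epsilon}b-C_*\beta\Big).$$

The bracket is positive by the choice of $\epsilon$ and $\lambda$. This proves (c).

On the same region, (c) gives $W_j\le\lambda/(ab)\le\beta$. For $|p|^2>\delta t$, insert $W_i\le\beta$ into (19) and use (21). This gives $W_j\le C\lambda+C_*\beta^2\le\beta$, which proves (a). ∎

If $T=\infty$, the proposition holds for all $J$, and (20) gives $F=0$. Otherwise take the largest $J$ with $t_J\le T/\log T$. For small $\lambda$, (20) gives

$$F\le C_*e^{-2T/\log T}\le e^{-T/\log T}.$$

This completes the proof of the theorem. ∎

## 6 Interpretation of the result

Gaussian means and means over balls are related by

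$$\bar f(t)=8\pi^3\int_0^\infty m_f(s\sqrt t)\,s^5e^{-2\pi s^2}\,ds,\qquad\bar f(t)\ge c\,m_f(\sqrt t).$$

Hence $\bar f(t)\log t$ is bounded at infinity exactly when $m_f(R)\log R$ is. In that case $T_f(\lambda)=\infty$ for small $\lambda$. Otherwise $T_f(\lambda)$ is finite for every $\lambda>0$.

If $m_f(R)\sim m(\log R)^{-\gamma}$ with $m>0$ and $0\le\gamma<1$, dominated convergence gives $\bar f(t)\sim2^\gamma m(\log t)^{-\gamma}$. Insert these facts into (12), use the monotonicity of $F$, and let $\eta$ tend to zero for the asymptotics. This gives the classification, including (2) and (3).

**Corollary.** Let $f:\mathbb R^{2\times2}\to[0,1]$ be Borel.

1. If $m_f(R)=O(1/\log R)$, then $F(\lambda)=0$ for all sufficiently small $\lambda$.
2. Otherwise $F(\lambda)>0$ for every $\lambda>0$.
3. If $m_f(R)\sim m(\log R)^{-\gamma}$ with $m>0$ and $0\le\gamma<1$, then
$$\log\log\frac1{F(\lambda)}\sim\big(2^{1+\gamma}\pi m\lambda\big)^{-1/(1-\gamma)}\qquad(\lambda\downarrow0).$$

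The operators $\chi_M(\nabla r)\,\delta^2(r)$ of [1] are therefore inequivalent in the model with positive bending energy. What matters is the density of $M$ at large slopes.

| Set $M$ | Behaviour at weak attraction |
|---|---|
| All slopes | $\log\log(1/F)\sim1/(2\pi\lambda)$ |
| $\det p>0$ | $\log\log(1/F)\sim1/(\pi\lambda)$ |
| Any set of finite volume | $F=0$ |
| $\lvert\det p\rvert\le1$ | $F=0$ |
| $\lvert p_{11}\rvert\le\lvert p\rvert/\log^\gamma(2+\lvert p\rvert)$, $\gamma>0$ | $F>0$ exactly when $\gamma<1$ |

The fourth set contains the entire cone on which the nonlinearity of (10) acts, yet it does not bind at weak coupling.

## 7 Conclusions

We have given a necessary and sufficient condition for the relevance of bounded attractive contact operators at $D=d=2$, and determined the leading singularity of the free energy with its constant. The result controls all orders of the contact expansion and needs no continuation in $D$.

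The theorem concerns the free energy at attractive coupling. It does not treat the repulsive sign or the decay of correlations, and it does not identify (10) as an exact scaling limit.

## References

[1] K. J. Wiese, *Classification of perturbations for membranes with bending rigidity*, arXiv:cond-mat/9607192.

[2] F. David, B. Duplantier and E. Guitter, Nucl. Phys. B **394** (1993) 555.

[3] R. Bundschuh and M. Lässig, *Delocalization transitions of semi-flexible manifolds*, arXiv:cond-mat/9902233.

[4] F. Caravenna and J.-D. Deuschel, *Pinning and wetting transition for (1+1)-dimensional fields with Laplacian interaction*, arXiv:math/0703434.

[5] H. Sakagawa, *Localization of a Gaussian membrane model with weak pinning potentials*, ALEA **15** (2018) 1123.

[6] F. Schweiger, *Pinning for the critical and supercritical membrane model*, Probab. Math. Phys. **2** (2021) 745.

[7] E. Bolthausen and Y. Velenik, *Critical behavior of the massless free field at the depinning transition*, arXiv:math/0010291.

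[8] S. M. Berman, *Local nondeterminism and local times of Gaussian processes*, Indiana Univ. Math. J. **23** (1973) 69.

[9] S. Har-Peled and M. Mendel, *Fast construction of nets in low-dimensional metrics and their applications*, SIAM J. Comput. **35** (2006) 1148.

[10] T.-Y. Lee and W.-M. Ni, *Global existence, large time behavior and life span of solutions of a semilinear parabolic Cauchy problem*, Trans. Amer. Math. Soc. **333** (1992) 365.
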